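\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Pre}{\mathcal{P}}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\pex}{pex}
\DeclareMathOperator{\ear}{ear}
\DeclareMathOperator{\pcyc}{pcyc}
\DeclareMathOperator{\fmax}{fmax}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Pure excedances, ears and pure cycles]
{One recurrence for pure excedances, ears and pure cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Mao and Zeng gave three interpretations of a four-variable continued
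fraction refining that of the Eulerian polynomials, one for each pair chosen
among pure excedances, ears and pure cycles. Their proof rests on the two master
continued fractions of Sokal and Zeng. We prove the three interpretations
together and from the definitions, by writing a permutation one letter at a time
and taking one average. Vajnovszki's conjecture and the gamma expansions for
derangements follow in a few lines.
\end{abstract}

\subjclass[2020]{05A05, 05A15, 05A19}
\keywords{Eulerian polynomials, continued fraction, pure excedance, antirecord,
cycle, equidistribution, gamma-positivity}

\maketitle

\section{Introduction}

The Eulerian polynomials count the set $\Sym_n$ of permutations of
$[n]=\{1,\dots,n\}$ by descents, and equally by excedances \cite{FS70}.
Baril and Kirgizov \cite{BK21} found a similar coincidence between certain
special descents, excedances and cycles, and Han, Mao and Zeng \cite{HMZ21}
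explained and extended it by means of a continued fraction. The purpose of this
note is to give a short proof of the main theorem of \cite{HMZ21}.

Let $\sigma\in\Sym_n$. We say that $i\in[n]$ is
\begin{itemize}
\item an \emph{excedance} if $\sigma(i)>i$, and a \emph{fixed point} if
$\sigma(i)=i$;
\item a \emph{pure excedance} if $\sigma(i)>i$ and no $j<i$ satisfies
$i\le\sigma(j)\le\sigma(i)$;
\item a \emph{cycle peak} if $\sigma^{-1}(i)<i>\sigma(i)$, and a
\emph{cycle double rise} if $\sigma^{-1}(i)<i<\sigma(i)$;
\item a \emph{record} if $\sigma(i)$ is greater than all earlier letters, and an
\emph{antirecord} if it is smaller than all later letters;
\item an \emph{ear} if it is both a cycle peak and an antirecord.
\end{itemize}
A cycle peak is never a record, so ears are the ``exclusive antirecord cycle
peaks'' of \cite{HMZ21,SZ22}. A cycle of $\sigma$ is \emph{pure} if it has at
least two elements. We write $\exc$, $\fix$, $\pex$, $\ear$ and $\pcyc$ for the
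numbers of excedances, fixed points, pure excedances, ears and pure cycles. For
instance, $\sigma=5\,4\,3\,7\,2\,1\,6=(1\,5\,2\,4\,7\,6)(3)$ has the excedances
$1,2,4$, of which $1$ and $2$ are pure. Its only ear is $7$, and
$\fix\sigma=\pcyc\sigma=1$.

The \emph{J-fraction} with coefficients $(\gamma_k)_{k\ge0}$ and
$(\beta_k)_{k\ge1}$ is the formal power series
\begin{equation}\label{eq:J}
\cfrac{1}{1-\gamma_0z-\cfrac{\beta_1z^2}{1-\gamma_1z-\cfrac{\beta_2z^2}{\cdots}}}\,.
\end{equation}
Let $A_n(t,\lambda,y,w)$ be the coefficient of $z^n$ in \eqref{eq:J} when
\[
\gamma_k=w+k(t+1),\qquad \beta_k=t(\lambda+k-1)(y+k-1).
\]

\subsection{Main results}

The theorem in question is the following.

\begin{theorem}[{\cite[Theorem 1.3]{HMZ21}}]\label{thm:HMZ}
For every $n\ge0$,
\begin{subequations}
\begin{align}
A_n(t,\lambda,y,w)
&=\sum_{\sigma\in\Sym_n}t^{\exc\sigma}\lambda^{\pex\sigma}y^{\ear\sigma}w^{\fix\sigma}
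\label{eq:a}\\
&=\sum_{\sigma\in\Sym_n}t^{\exc\sigma}\lambda^{\pcyc\sigma}y^{\ear\sigma}w^{\fix\sigma}
\label{eq:b}\\
&=\sum_{\sigma\in\Sym_n}t^{\exc\sigma}\lambda^{\pcyc\sigma}y^{\pex\sigma}w^{\fix\sigma}.
\label{eq:c}
\end{align}
\end{subequations}
\end{theorem}

We shall prove the three identities as a single statement.

\begin{theorem}\label{thm:main}
Let one of $p,q,r$ be equal to $1$, and let the other two, as well as $t$ and
$w$, be indeterminates. Then
\begin{equation}\label{eq:gf}
\sum_{n\ge0}z^n\sum_{\sigma\in\Sym_n}
t^{\exc\sigma}w^{\fix\sigma}p^{\pex\sigma}q^{\ear\sigma}r^{\pcyc\sigma}
\end{equation}
is the J-fraction with coefficients
\begin{equation}\label{eq:coef}
\gamma_k=w+k(t+1),\qquad
\beta_k=\frac{t\,(p+k-1)(q+k-1)(r+k-1)}{k}.
\end{equation}
\end{theorem}

The parameter equal to $1$ cancels the denominator of $\beta_k$. Thus
\eqref{eq:a}, \eqref{eq:b} and \eqref{eq:c} are the cases
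$(p,q,r)=(\lambda,y,1)$, $(1,y,\lambda)$ and $(y,1,\lambda)$.

We also recover two applications from \cite{HMZ21}. A \emph{descent} of $\sigma$
is an index $i<n$ with $\sigma(i)>\sigma(i+1)$. Let $\des$ count the descents,
$\des_2$ the records that are descents, and $\fmax$ the remaining records.

\begin{corollary}[{\cite[Theorem 1.5]{HMZ21}}]\label{cor:des}
The triples $(\exc,\pex,\fix)$, $(\exc,\ear,\fix)$, $(\exc,\pcyc,\fix)$ and
$(\des,\des_2,\fmax)$ have the same distribution on $\Sym_n$.
\end{corollary}

In particular $(\exc,\pex)$ and $(\des,\des_2)$ have the same distribution, as
Vajnovszki had conjectured (see \cite{BK21}).

\begin{corollary}[{\cite[Theorem 1.8]{HMZ21}}]\label{cor:gamma}
Choose one of the weights $\lambda^{\pex}y^{\ear}$, $\lambda^{\pcyc}y^{\ear}$,
$\lambda^{\pcyc}y^{\pex}$. Let $g_{n,j}$ be its sum over the permutations in
$\Sym_n$ with $j$ excedances, no fixed point and no cycle double rise. Then
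\[
A_n(t,\lambda,y,0)=\sum_{j}g_{n,j}\,t^j(1+t)^{n-2j}.
\]
\end{corollary}

In \cite{HMZ21} the statistics are translated into crossings and nestings.
Then \eqref{eq:a} is read off from the first master J-fraction of Sokal and Zeng
\cite{SZ22}, \eqref{eq:b} from their second one, and \eqref{eq:c} from a dual
form of the second. The two master J-fractions in turn rest on two different
bijections with labelled Motzkin paths, due to Foata and Zeilberger \cite{FZ90}
and to Biane \cite{Bi93}. Deb \cite{De23} later showed how to count cycles with
the first bijection alone, by analysing its intermediate stages as digraphs.

The argument closest to ours is that of Cheng, Eu and Hsu
\cite[Section 5]{CEH23}. They delete the last row and column of a partial
permutation matrix and obtain a three-term recurrence which records cycles and
antirecords. Their computation adapts at once to \eqref{eq:b}. It does not cover
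\eqref{eq:a} or \eqref{eq:c}, since a partial permutation matrix does not record
the order of the values lying outside it, on which purity depends. We use the
same kind of recurrence, together with the familiar device of following
unfinished cycles as paths \cite{El18,SZ22,CEH23,De23}, but we retain that order,
as the Foata--Zeilberger code does. All five statistics can then be read from left
to right on one object. The additional observation is that a single average
(Lemma~\ref{lem:avg}) makes one recurrence serve for all three identities. No
second encoding, dual form, lattice path, crossing or nesting is needed, and the
proof quotes no earlier result.

We set up the object in the next subsection. Section~\ref{sec:proof} contains
the proofs, and Section~\ref{sec:end} shows that the hypothesis of
Theorem~\ref{thm:main} cannot be dropped.

\subsection{Prefixes of permutations}

Read the first $n$ letters of a long permutation, and remember the letters
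greater than $n$ only by their relative order. Formally, introduce
\emph{large letters} $\infty_1<\infty_2<\cdots$, all greater than every integer.
A \emph{prefix} of length $n$ and \emph{height} $k$ is a word $a=a_1\cdots a_n$
of distinct letters from $[n]\cup\{\infty_1,\dots,\infty_k\}$ in which all $k$
large letters occur. Exactly $k$ elements of $[n]$ are missing from $a$; we call
them \emph{holes}. Let $\Pre_{n,k}$ be the set of these prefixes, so that
$\Pre_{n,0}=\Sym_n$.

Draw an arrow $j\to a_j$ for each $j\in[n]$. At most one arrow enters and at
most one leaves each vertex. The vertices with no entering arrow are the holes,
and those with no leaving arrow are the large letters. Hence the arrows form
disjoint cycles and $k$ paths, each leading from a hole to a large letter. For
$k\ge1$ put
\[
m(a)=\text{the smallest hole},\qquad
s(a)=\text{the hole whose path ends at }\infty_1 .
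\]

The weight $\wt(a)$ is the product, over $i\in[n]$, of all those factors below
that apply:
\begin{itemize}
\item $t$ if $a_i>i$, and $w$ if $a_i=i$;
\item $p$ if $a_i>i$ and no $j<i$ satisfies $i\le a_j\le a_i$;
\item $q$ if $a_i<i$ and the letters $1,\dots,a_i-1$ and $i$ all occur in
$a_1\cdots a_{i-1}$;
\item $r$ if $a_i<i$ and the arrows $j\to a_j$ with $j\le i$ contain a cycle
through $i$.
\end{itemize}
In a permutation the factor $q$ marks the ears, and the factor $r$ marks the
largest element of each pure cycle. So on $\Sym_n$ this is the weight in
\eqref{eq:gf}.

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $a\in\Pre_{n-1,k}$. A \emph{child} of $a$ is a prefix of length $n$ obtained
by the following two steps, after which the large letters are renumbered in
order.
\begin{enumerate}
\item[(i)] Either keep $a$ as it is or, if $k\ge1$, change $\infty_1$ into $n$.
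\item[(ii)] Append either an unused element of $[n]$, or a new large letter of
any rank among the large letters.
\end{enumerate}
Every prefix of length $n$ arises exactly once in this way: to undo the steps,
erase the last letter and, if $n$ is still present, make it the smallest large
letter. The factors at an index $i$ depend only on $a_1\cdots a_i$, and on the
letters greater than $i$ only through their relative order. Therefore the weight
of a child is $\wt(a)$ times the factors at the new index $n$.

Below, $\chi(S)$ is $1$ if the statement $S$ holds and $0$ otherwise.

\begin{lemma}\label{lem:table}
The children of $a\in\Pre_{n-1,k}$ fall into five classes, the last two being
absent if $k=0$:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\upshape
\begin{tabular}{c|c|c|c|c}
 & step (i) & letter appended & height & total weight divided by $\wt(a)$\\ \hline
1 & keep   & $n$            & $k$   & $w$\\
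2 & keep   & a hole of $a$  & $k$   & $k$\\
3 & keep   & a large letter & $k+1$ & $t(p+k)$\\
4 & change & a large letter & $k$   & $tk$\\
5 & change & a hole of $a$  & $k-1$ & $d(a)$
\end{tabular}
\end{center}
Here $d(a)=\sum_v q^{\chi(v=m(a))}\,r^{\chi(v=s(a))}$, the sum being over the $k$
holes $v$ of $a$.
\end{lemma}

\begin{proof}
Row 1 is clear. In row 2 the letter $n$ does not occur in the child, so neither
$q$ nor $r$ applies. In row 3 the new letter has $k+1$ possible ranks, and $p$
applies for the lowest one only. In row 4 it has $k$ possible ranks, and the
earlier letter $n$ rules out $p$. In row 5 the letter $n$ occurs earlier, so
appending the hole $v$ gives $q$ exactly when $v=m(a)$. Moreover the path from
$s(a)$ now ends at $n$, so the arrow $n\to v$ closes a cycle exactly when
$v=s(a)$.
\end{proof}

Only the last entry of the table depends on more than $k$, and we may replace it
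by a constant. Put
\[
M_{n,k}=\sum_{a\in\Pre_{n,k}}\wt(a),\qquad
u_k=t(p+k-1),\qquad d_k=\frac{(q+k-1)(r+k-1)}{k}.
\]

\begin{lemma}\label{lem:avg}
If one of $p,q,r$ equals $1$, then
$\sum_{a\in\Pre_{n,k}}\wt(a)\,d(a)=d_kM_{n,k}$ for all $k\ge1$.
\end{lemma}

\begin{proof}
If $q=1$ or $r=1$, then $d(a)=d_k$ for every $a$. Let $p=1$, and let $\Sym_k$
act on $\Pre_{n,k}$ by permuting the large letters. Only the factor $p$
distinguishes one large letter from another, so the weight is constant on each
orbit. So are the set of holes and its minimum $m$. The action permutes the ends
of the $k$ paths, so within an orbit $s(a)$ is equally often each of the $k$
holes. With $v$ and $s$ running over the holes, the mean of $d(a)$ on the orbit
is therefore
\[
\frac1k\sum_{v}q^{\chi(v=m)}\sum_{s}r^{\chi(v=s)}
=\frac{(q+k-1)(r+k-1)}{k}. \qedhere
\]
\end{proof}

The two lemmas give, for $n\ge1$ and $k\ge0$,
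\begin{equation}\label{eq:rec}
M_{n,k}=u_kM_{n-1,k-1}+\gamma_kM_{n-1,k}+d_{k+1}M_{n-1,k+1},
\end{equation}
where $\gamma_k=w+k+tk$, $M_{n-1,-1}=0$ and $M_{0,k}=\chi(k=0)$.

The passage from such a recurrence to a J-fraction goes back to Stieltjes (see
\cite{Fl80}); here is the calculation. The series $M_k=\sum_nM_{n,k}z^n$ begins
with the nonzero term $u_1\cdots u_kz^k$. Hence, for $k\ge1$, the quotient
$R_k=zd_kM_k/M_{k-1}$ is a power series divisible by $z^2$, with coefficients
rational in the indeterminates. Now \eqref{eq:rec} says that
$(1-\gamma_kz-R_{k+1})M_k$ equals $1$ if $k=0$ and $zu_kM_{k-1}$ if $k\ge1$.
In other words,
\[
M_0=\frac{1}{1-\gamma_0z-R_1},\qquad
R_k=\frac{u_kd_k\,z^2}{1-\gamma_kz-R_{k+1}}\quad(k\ge1).
\]
Since $M_0$ is the series \eqref{eq:gf} and $u_kd_k=\beta_k$, this proves
Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:HMZ}. \qed

\begin{example}
The first four letters of $5\,4\,3\,7\,2\,1\,6$ give the prefix
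$a=\infty_1\,4\,3\,\infty_2$. Its paths are $1\to\infty_1$ and
$2\to4\to\infty_2$, so $m(a)=s(a)=1$. Its children in row 5 are
$5\,4\,3\,\infty_1\,1$ and $5\,4\,3\,\infty_1\,2$, and $d(a)=qr+1$. The other
member of its orbit is $a'=\infty_2\,4\,3\,\infty_1$, for which $s(a')=2$ and
$d(a')=q+r$. The mean of $d(a)$ and $d(a')$ is $(q+1)(r+1)/2=d_2$.
\end{example}

\subsection{Proof of Corollary~\ref{cor:des}}

The coefficients \eqref{eq:coef} are symmetric in $p,q,r$. Setting two of these
parameters equal to $1$ settles the first three triples.

For the fourth we use Foata's fundamental transformation \cite{FS70}, as is done
in \cite{HMZ21}. Begin each cycle of $\sigma$ with its minimum, list the cycles
by decreasing minima and erase the parentheses. This is a bijection of $\Sym_n$,
because the cycles start exactly at the left-to-right minima of the resulting
word. The ascents of that word are the adjacent pairs $j,\sigma(j)$ with
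$j<\sigma(j)$, and a left-to-right minimum starts an ascent exactly when its
cycle is pure. Replacing each letter $x$ by $n+1-x$, we obtain a permutation whose
$(\des,\des_2,\fmax)$ equals $(\exc,\pcyc,\fix)$ of $\sigma$. \qed

\subsection{Proof of Corollary~\ref{cor:gamma}}

Rows 1 and 4 of Lemma~\ref{lem:table} create, respectively, the fixed points and
the cycle double rises, that is, the indices $i$ with $a_i>i$ such that $i$
occurs in $a_1\cdots a_{i-1}$. The set of prefixes having neither is stable under
permutations of the large letters. So the proof of Theorem~\ref{thm:main} applies
to this set, with those two rows deleted. It shows that
$\sum_{n,j}g_{n,j}t^jz^n$ is the J-fraction with $\gamma_k=k$ and
$\beta_k=t(\lambda+k-1)(y+k-1)$. The simultaneous substitution
$(t,z)\mapsto\bigl(t/(1+t)^2,\,(1+t)z\bigr)$ fixes $\beta_kz^2$ and turns $kz$
into $k(t+1)z$. It therefore turns this series into
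$\sum_nA_n(t,\lambda,y,0)z^n$. \qed

\section{Concluding remarks}\label{sec:end}

The assumption that one of $p,q,r$ equals $1$ was used only in
Lemma~\ref{lem:avg}, and it is needed as soon as $n=4$. Indeed $d(a)=d_1=qr$ for
every prefix of height $1$, and the only permutations in $\Sym_4$ that pass
through height $2$ are $3412$, $3421$, $4312$ and $4321$. Their total weight is
$t^2pqr\,(qr+1+pq+pr)$, whereas the corresponding term of the J-fraction is
$\beta_1\beta_2=\frac12t^2pqr\,(p+1)(q+1)(r+1)$. For arbitrary $p,q,r$, the
coefficient of $z^4$ in the J-fraction with coefficients \eqref{eq:coef} thus
exceeds that in \eqref{eq:gf} by
\[
\tfrac12\,t^2pqr\,(p-1)(q-1)(r-1).
\]

The two conjectures that close \cite{HMZ21} pair $\des_2$ with the number of ears
and with the number of cycles. They are not treated here; Ding and Yan
\cite{DY26} have recently proved both.

\begin{thebibliography}{99}

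\bibitem{BK21} J.-L. Baril and S. Kirgizov,
Transformation \`a la Foata for special kinds of descents and excedances,
\emph{Enumer. Comb. Appl.} 1:3 (2021), Article S2R19.

\bibitem{Bi93} P. Biane,
Permutations suivant le type d'exc\'edance et le nombre d'inversions et
interpr\'etation combinatoire d'une fraction continue de Heine,
\emph{European J. Combin.} 14 (1993), 277--284.

\bibitem{CEH23} Y.-J. Cheng, S.-P. Eu and H.-C. Hsu,
Statistics of partial permutations via Catalan matrices,
\emph{Adv. in Appl. Math.} 143 (2023), 102451; arXiv:2207.10252.

\bibitem{De23} B. Deb,
Continued fractions using a Laguerre digraph interpretation of the
Foata--Zeilberger bijection and its variants, arXiv:2304.14487.

\bibitem{DY26} T. Ding and S. H. F. Yan,
On two conjectures concerning special kinds of descents on permutations,
arXiv:2608.15521.

\bibitem{El18} S. Elizalde,
Continued fractions for permutation statistics,
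\emph{Discrete Math. Theor. Comput. Sci.} 19:2 (2018), Paper 11.

\bibitem{Fl80} P. Flajolet,
Combinatorial aspects of continued fractions,
\emph{Discrete Math.} 32 (1980), 125--161.

\bibitem{FS70} D. Foata and M.-P. Sch\"utzenberger,
\emph{Th\'eorie g\'eom\'etrique des polyn\^omes eul\'eriens},
Lecture Notes in Math. 138, Springer, 1970.

\bibitem{FZ90} D. Foata and D. Zeilberger,
Denert's permutation statistic is indeed Euler--Mahonian,
\emph{Stud. Appl. Math.} 83 (1990), 31--59.

\bibitem{HMZ21} B. Han, J. Mao and J. Zeng,
Equidistributions around special kinds of descents and excedances,
arXiv:2103.13092.

\bibitem{SZ22} A. D. Sokal and J. Zeng,
Some multivariate master polynomials for permutations, set partitions, and
perfect matchings, and their continued fractions,
\emph{Adv. in Appl. Math.} 138 (2022), 102341.

\end{thebibliography}

\end{document}
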